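\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ld{\lambda}
\def\Ld{\Lambda}
\def\Om{\Omega}
\def\e{\varepsilon}
\def\p{\partial}
\def\g{\nabla}
\def\cL{\mathcal L}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\bu{\mathbf u}
\def\one{\mathbf 1}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Collision of two axially symmetric jets]{Existence, uniqueness and a critical pressure jump for the steady collision of two axially symmetric jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Friedman's problem on the steady collision of two incompressible ideal jets issuing from two coaxial nozzles. Du and Wang treated nozzles with equal mouth radii, and obtained uniqueness when the two fluids have the same total pressure and the speed of the jet is fixed in advance. We prove that a solution exists for all mass fluxes and all jumps of the total pressure, provided that the upstream radius of each nozzle is at most twice the mouth radius of the other one. The constant two cannot be increased. The solution is unique, including its speed and its deflection angle. We also find the exact critical value of the jump. Below it the interface between the fluids starts on the axis, with a cusp if the jump is not zero. At and above it there is no branching point, and the weaker fluid reaches infinitely far into the opposite nozzle. This corrects the earlier existence theorem in that range.
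\end{abstract}
\maketitle

\section{Introduction}

A steady, axially symmetric, irrotational flow of an incompressible ideal fluid without swirl is described in the half-plane $H=\{(x,r)\mid r>0\}$ by
\begin{equation}\label{euler}
\begin{cases}
(rU)_x+(rV)_r=0,\qquad U_r=V_x,\\
(r\rho U^2)_x+(r\rho UV)_r+rP_x=0,\\
(r\rho UV)_x+(r\rho V^2)_r+rP_r=0.
\end{cases}
\end{equation}
Here $U$ and $V$ are the axial and radial velocities, $P$ is the pressure and $\rho$ is the density.

For $i=1,2$ let $0<r_i<R_i$, and let $f_i$ be smooth on $(r_i,R_i]$ with $f_i(r_i+0)=(-1)^i\infty$. We put $f_i=(-1)^i\infty$ on $(0,r_i]$. The nozzle walls and their edges are
\[
N_i=\{x=f_i(r),\ r_i<r\le R_i\},\qquad A_i=(f_i(R_i),R_i),
\]
and $N_0$ denotes the axis. Thus $r_i$ is the upstream radius and $R_i$ is the mouth radius of the $i$-th nozzle. We assume throughout that $f_1<f_2$ on $(0,\min\{R_1,R_2\}]$. The mouth radii may be different, and one mouth may lie inside the other nozzle.

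Fluid I, of density $\rho_1$, comes from the left and occupies a region $\Om_1$. Fluid II, of density $\rho_2$, comes from the right and occupies $\Om_2$. They meet along an interface $\Gamma$ and leave between two free surfaces $\Gamma_1$, $\Gamma_2$, on which the pressure is a given constant $P_{at}$. By Bernoulli's law there are constants $\ld$ and $\Ld$ with
\begin{equation}\label{bern}
2(P-P_{at})+\rho(U^2+V^2)=\begin{cases}\ld+\Ld&\text{in }\Om_1,\\ \ld&\text{in }\Om_2.\end{cases}
\end{equation}
The jump $\Ld$ is prescribed, while $\ld$ is unknown. After a reflection in $x$ we may assume $\Ld\ge0$.

\subsection{Impinging outgoing jet problem and main results}

The data are the two walls, $\rho_1$, $\rho_2$, $P_{at}$, $\Ld\ge0$, and two mass fluxes $M_1>0$ and $M_2<0$.

\medskip\noindent
{\bf A solution to the impinging outgoing jet problem} consists of $(U,V,P)$, curves $\Gamma_1,\Gamma_2,\Gamma$ and a number $\ld>0$ with the following properties.

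(1) $\Gamma_i$ is a graph $x=g_i(r)$, $r>R_i$. Extended by $g_i=f_i$ for $r\le R_i$, the function $g_i$ belongs to $C^1((r_i,\infty))$ (\emph{continuous and smooth fit conditions}). Moreover $g_1<g_2$, and $g_2-g_1\to0$ as $r\to\infty$.

(2) $\Gamma$ is a $C^1$ graph $x=g(r)$, $r>r_*$, for some $r_*\in[0,r_1)$, with $g_1<g<g_2$. If $r_*>0$, then $g(r_*+0)=-\infty$, and we put $g=-\infty$ on $(0,r_*]$. The fluid regions are $\Om_1=\{g_1<x<g\}$ and $\Om_2=\{g<x<g_2\}$, and we write $G=\{g_1<x<g_2\}$.

(3) In $\Om_i$, $(U,V,P)$ is a smooth solution of \eqref{euler} and \eqref{bern}. It extends continuously to $\overline{\Om_i}\cap H$, with $V>0$ there. The velocity is bounded in some strip $\{0<r<r_0\}$.

(4) The velocity is tangent to $N_i$, $\Gamma_i$ and $\Gamma$. The pressure is continuous across $\Gamma$ and equals $P_{at}$ on $\Gamma_1\cup\Gamma_2$. Far upstream, the $i$-th fluid has mass flux $M_i$ in the $i$-th nozzle and zero flux in the other one.

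\medskip
This is the problem of Du and Wang \cite{DW}, except that we assume neither that $\Gamma$ reaches the axis nor that the jet has an asymptotic direction. The first result concerns existence.

\begin{theorem}\label{thm1}
{\rm(1)} Suppose that
\begin{equation}\label{radii}
r_1\le2R_2\qquad\text{and}\qquad r_2\le2R_1.
\end{equation}
Then the impinging outgoing jet problem has a solution for all $M_1>0$, $M_2<0$ and $\Ld\ge0$.

{\rm(2)} The constant $2$ is optimal. For any wall $N_1$ and any $R_2\in(0,r_1/2)$ there is a wall $N_2$ with mouth radius $R_2$ such that no solution exists when $\Ld=0$ and $M_1/|M_2|$ is small.
\end{theorem}

Condition \eqref{radii} holds automatically in the case $R_1=R_2$ considered in \cite{DW}. The next two theorems do not need it. Define
\[
\Ld_*=\frac{M_1^2}{\pi^2\rho_1r_1^4}.
\]

\begin{theorem}\label{thm2}
The interface of every solution has the following properties.

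{\rm(1)} If $0\le\Ld<\Ld_*$, then $r_*=0$ and $x_b=g(0+0)$ exists and is finite. As $r\to0$, the quotient $(g(r)-x_b)/r$ tends to $0$ if $\Ld=0$, and to $+\infty$ if $\Ld>0$.

{\rm(2)} If $\Ld\ge\Ld_*$, then $r_*^2=r_1^2\bigl(1-\sqrt{\Ld_*/\Ld}\,\bigr)$ and $g(r_*+0)=-\infty$. In particular, the interface does not meet the axis.
\end{theorem}

\begin{theorem}\label{thm3}
For any walls, any $M_1>0$, $M_2<0$ and any $\Ld\ge0$, there is at most one solution. In particular, $\ld$ is determined by the data.
\end{theorem}

The last result describes the far fields.

\begin{theorem}\label{thm4}
For the solution in Theorem \ref{thm1}{\rm(1)} there is $\theta\in(0,\pi)$ such that, as $r\to\infty$, the derivatives $g_1',g',g_2'$ tend to $\cot\theta$,
\[
r(g-g_1)\to\frac{M_1}{2\pi\sqrt{\rho_1(\ld+\Ld)}\,\sin\theta},\qquad
r(g_2-g)\to\frac{|M_2|}{2\pi\sqrt{\rho_2\ld}\,\sin\theta},
\]
and $\sqrt\rho\,(U,V)$ tends uniformly to $\sqrt{\ld+\Ld}\,(\cos\theta,\sin\theta)$ in $\Om_1$ and to $\sqrt\ld\,(\cos\theta,\sin\theta)$ in $\Om_2$. Upstream, locally uniformly in the indicated ranges of $r$, one has $V\to0$ and
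\[
U\to\begin{cases}
\sqrt{\max\{\Ld,\Ld_*\}/\rho_1}&\text{as }x\to-\infty,\ r_*<r<r_1,\\
0&\text{as }x\to-\infty,\ 0<r<r_*,\\
M_2/(\pi\rho_2r_2^2)&\text{as }x\to+\infty,\ 0<r<r_2.
\end{cases}
\]
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{DW} (we refer to the arXiv version) asserts that the interface starts at a branching point on the axis for every $\Ld\ge0$. By Theorem \ref{thm2}, this is true exactly when $\Ld<\Ld_*$. The obstruction has a simple meaning. A uniform stream filling the first nozzle has speed $\sqrt{\Ld_*/\rho_1}$ and slows down along the axis, whereas the speed of fluid I on $\Gamma$ is at least $\sqrt{\Ld/\rho_1}$. No result of \cite{DW} is used in our proofs.
\end{remark}

\begin{remark}
In \cite{DW}, $V>0$ is required only off $\Gamma$. This makes no difference. Indeed, a $C^1$ interface is $C^{1,\gamma}$, by \cite[Theorem 1.4]{DFS} if $\Ld>0$ and by interior regularity if $\Ld=0$, and Hopf's lemma then gives $V>0$ on both of its sides. The velocity is smooth at the points of the axis other than $(x_b,0)$, and also at this point if $\Ld=0$. At the tip of the cusp we prove only that it is bounded. The uniqueness and non-existence statements refer to the class of flows with $V>0$ defined above.
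\end{remark}

\subsection{Motivation and history of the problem}

Colliding plane jets are a classical subject of free streamline theory; see Birkhoff and Zarantonello \cite{BZ}. The axially symmetric problem was posed by Friedman \cite[Chapter 16]{F} in connection with shaped charges. He pictured a garden hose against a fire hose, so nozzles of different sizes belong to the original question.

The variational theory of jets is due to Alt, Caffarelli and Friedman. Starting from \cite{AC,ACF3}, they constructed asymmetric jets \cite{ACF1}, axially symmetric jets \cite{ACF2} and jets with two fluids \cite{ACF4}. Wang and Xiang \cite{WX} studied the collision of two fluids without free surfaces. The closest work is that of Du and Wang \cite{DW}, who formulated the present problem for $R_1=R_2$ and found the downstream asymptotics which reappear in Theorem \ref{thm4}. Their uniqueness theorem assumes that $\Ld=0$ and that the two solutions have the same $\ld$. Theorem \ref{thm1}(2) shows that general radii cannot be reduced to the case $R_1=R_2$.

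For a single fluid issuing from one plane asymmetric nozzle, uniqueness at a given speed was proved by Cheng, Du and Wang \cite{CDW}. Cheng and Gu \cite{CG} recently proved that the speed is unique as well. They compare two solutions in partial hodograph coordinates, where the difference of the streamline heights tends to zero upstream. In our problem the corresponding unknown is infinite on a whole part of the boundary of the hodograph domain, and there is an interface. A different argument is therefore needed.

\subsection{Methodology}

The main tool is the potential $\chi$ of the axial momentum flux. In hodograph coordinates, its increment along a path is bounded by a one-dimensional energy, with an explicit remainder; see \eqref{cal}. This identity excludes a horizontal outgoing jet, yields the non-existence result, and replaces the missing upstream boundary condition in the uniqueness proof. The last of these uses is modeled on the conjugate function method of Jenkins and Serrin \cite{JS} for minimal graphs with infinite boundary values.

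For existence we minimize a functional of Alt--Caffarelli--Friedman type in a box. As in \cite{ACF1,DW}, two parameters are adjusted to obtain the continuous fit. We take $\ld$ and the position of the outlet, and we use a degree argument. The threshold $\Ld_*$ comes from a barrier and from an estimate for the length of the interface.

Section 2 contains the facts valid for all solutions. In Section 3 we construct the flow and prove Theorem \ref{thm2} and Theorem \ref{thm1}(2). Uniqueness is proved in Section 4. Section 5 treats the far fields and completes the proof of Theorem \ref{thm1}(1). The local regularity theory which we quote is stated in the Appendix.

\section{Mathematical settings of the free boundary problem}

We use $y=r^2/2$ and $r$ interchangeably as the height, and write $y_i=r_i^2/2$, $Y_i=R_i^2/2$, $y_*=r_*^2/2$. Put
\[
\bu=(u,v)=\sqrt\rho\,(U,V),\quad p=P-P_{at},\quad m_i=\frac{M_i}{2\pi\sqrt{\rho_i}},\quad q_1=\sqrt{\ld+\Ld},\quad q_2=\sqrt\ld,
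\]
so that $\Ld_*=(m_1/y_1)^2$. Let $Q(t)=q_1$ for $t>0$ and $Q(t)=q_2$ for $t\le0$. In terms of the stream function $\psi$, defined by $\psi_y=u$ and $\psi_x=-rv$, the equations and boundary conditions are equivalent to
\begin{equation}\label{fbp}
\begin{cases}
\cL\psi:=\Div(r^{-1}\g\psi)=0&\text{in }\Om_1\cup\Om_2,\\
\psi=m_i\ \text{ on }N_i\cup\Gamma_i,\qquad\psi=0&\text{on }N_0\cup\Gamma,\\
|\g\psi|=q_ir\ \text{ on }\Gamma_i,\qquad|\g\psi^+|^2-|\g\psi^-|^2=\Ld r^2&\text{on }\Gamma,
\end{cases}
\end{equation}
together with $2p=Q(\psi)^2-|\bu|^2$. Here $\psi^\pm=\max\{\pm\psi,0\}$. We extend $\psi$ by $m_1$ to the left of $G$ and by $m_2$ to the right of $G$. Then $\psi$ is non-increasing in $x$, and $|\psi|\le Cy$.

We shall use the classical identity $\Delta_5(\phi/r^2)=r^{-1}\cL\phi$, where $\Delta_5$ is the Laplacian of $\R\times\R^4$ and $r$ is the distance to the axis. The axis is a polar set in $\R^5$, so it is removable for bounded harmonic and subharmonic functions.

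\subsection{The upstream profiles}

Define $\sigma_1(y)=\psi(-\infty,y)$ and $\sigma_2(y)=\psi(+\infty,y)$.

\begin{lemma}\label{up}
For every solution,
\[
\sigma_1=\min\{m_1,\,a(y-y_*)^+\}\ \text{ with }\ a=\frac{m_1}{y_1-y_*},\qquad\sigma_2=m_2\min\{1,y/y_2\}.
\]
The horizontal translates of $\psi$ converge to $\sigma_i$ locally uniformly and in $H^1_{loc}(H)$.
\end{lemma}

\begin{proof}
Consider $\psi(x-n,r)$. The function $\psi^+$ is a subsolution in $\{r<r_1\}$. The function $m_1-\psi$ is a subsolution in $\{\psi>0\}$, and the translates of this set eventually contain any compact subset of $\{r>r_*\}$. By Caccioppoli's inequality the translates are bounded in $H^1_{loc}(H)$, so $\sigma_1$ is continuous. It equals $m_1$ for $y>y_1$. It is $\cL$-harmonic, hence affine in $y$, on $(0,y_*)$ and on $(y_*,y_1)$. It is non-positive on the first interval, non-negative on the second one, and $|\sigma_1|\le Cy$. This gives the formula. The convergence follows from Dini's theorem and Lemma \ref{strong}. For $\sigma_2$ one argues in the same way with $\psi-m_2$ in $\{\psi<0\}$.
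\end{proof}

For $Y>0$ let
\[
e_i(Y)=\min\Big\{\int_0^Y(\tau'^2+Q(\tau)^2)\,dy\ \Big|\ \tau(0)=0,\ \tau(Y)=m_i\Big\}.
\]
For $i=2$ the unique minimizer is linear, with slope of modulus $a_2=|m_2|/Y$. For $i=1$, a function whose last zero is $Y-\ell$ has energy at least $\ld Y+m_1^2/\ell+\Ld\ell$. Hence the unique minimizer is $(m_1-a_1(Y-y))^+$, with $a_1=\max\{m_1/Y,\sqrt\Ld\}$. In both cases
\begin{equation}\label{eprime}
e_i'(Y)=q_i^2-a_i^2.
\end{equation}
We denote by $\hat\sigma_i$ the minimizer for $Y=y_i$, extended by $m_i$ to $y>y_i$. It does not depend on $\ld$.

\subsection{The hodograph domain and the momentum potential}

Since $v>0$, the map $(x,r)\mapsto(y,t)=(r^2/2,\psi)$ is a homeomorphism of $\overline G\cap H$ onto
\[
\cD=\{\sigma_2(y)<t<\sigma_1(y)\}\cup\{t=m_1,\ y>y_1\}\cup\{t=m_2,\ y>y_2\}.
\]
Its inverse is given by a function $x=X(y,t)$, which is $C^1$ in $\cD\cap\{t\ge0\}$ and in $\cD\cap\{t\le0\}$, with
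\begin{equation}\label{hod}
X_y=\frac u{rv},\qquad X_t=-\frac1{rv}.
\end{equation}

By the axial momentum equation and the continuity of $p$ across $\Gamma$, there is a locally Lipschitz function $\chi$ on $\overline G\cap H$ with
\begin{equation}\label{chi}
d\chi=-ruv\,dx+r(u^2+p)\,dr=u\,dt+p\,dy.
\end{equation}
Since $|\g\chi|\le Cr$ near the axis, we can normalize $\chi$ so that $|\chi|\le Cy$ for small $y$. Along a piecewise linear graph $t=\tau(y)$ in $\cD$ we have $d\chi/dy=u\tau'+p$, that is,
\begin{equation}\label{cal}
2\,\frac{d\chi}{dy}=\tau'^2+Q(\tau)^2-\big[(u-\tau')^2+v^2\big].
\end{equation}

\begin{lemma}\label{wall}
Given two solutions with the same data, there are heights $\eta_{i,n}>y_i$, tending to $y_i$, such that each of the two solutions satisfies
\[
\liminf_{n\to\infty}2\chi(\eta_{i,n},m_i)\ge e_i(y_i),\qquad i=1,2.
\]
Here $e_i$ is computed with the value of $\ld$ of the solution in question.
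\end{lemma}

\begin{proof}
Let $i=1$. By Lemma \ref{up} and the bound near the axis, $\int_{-n-1}^{-n}\int_0^{Y_1}v^2\,dy\,dx\to0$. Choose $x_n\to-\infty$ such that $\int_0^{Y_1}v^2(x_n,y)\,dy\to0$ for both solutions, and such that the line $x=x_n$ meets the interfaces in a null set. Let $\eta_{1,n}$ be the height of the lowest point of $N_1$ on this line. Then $\eta_{1,n}\to y_1$, and integration of \eqref{chi} from the axis gives
\[
2\chi(\eta_{1,n},m_1)=\int_0^{\eta_{1,n}}\big(\psi_y^2+Q(\psi)^2-v^2\big)(x_n,y)\,dy\ge e_1(\eta_{1,n})-o(1).
\]
The case $i=2$ is the same.
\end{proof}

\section{Existence of the impinging outgoing jets}

\subsection{Truncated variational problem}

Introduce the solids and the possible flow field
\[
S_1=\{r_1<r\le R_1,\ x\le f_1(r)\},\quad S_2=\{r_2<r\le R_2,\ x\ge f_2(r)\},\quad\Om=H\setminus(S_1\cup S_2).
\]
For $\ld>0$ and $m_2\le t\le m_1$, let $W(r,t)=0$ if $t=m_i$ and $r>R_i$ for some $i$, and let $W(r,t)=Q(t)^2$ otherwise. This function is lower semicontinuous in $t$. Set
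\[
J(\psi)=\int\Big(\frac{|\g\psi|^2}r+rW(r,\psi)\Big)dx\,dr,\qquad p=\frac12\big(W(r,\psi)-|\bu|^2\big).
\]
A function in $H^1_{loc}$ is \emph{admissible} if $m_2\le\psi\le m_1$ and $\psi=m_i$ on $S_i$. It is a \emph{local minimizer} in an open subset of $H$ if no admissible perturbation with compact support there lowers $J$.

\begin{lemma}\label{basic}
{\rm(1)} On compact sets, local minimizers satisfy $\int|\g\psi|^2\le C(1+\ld)$, and they are uniformly H\"older continuous for bounded $\ld$. They are $\cL$-harmonic in $\{0<\psi<m_1\}$ and in the interior of $\{m_2<\psi\le0\}$, and in the whole of $\{m_2<\psi<m_1\}$ if $\Ld=0$.

{\rm(2)} Let $\psi_n$ be local minimizers with $\ld_n\to\ld>0$. A subsequence converges locally uniformly and in $H^1_{loc}$ to a local minimizer, and $p_n\to p$ in $L^1_{loc}$.
\end{lemma}

\begin{proof}
(1) Consider a disc which meets no solid other than $S_i$, and a cut-off function $\zeta$. The competitor $\psi+\zeta^2(m_i-\psi)$ gives the energy bound, with a constant independent of the shape of the wall. Let $\bar\psi$ be the $\cL$-harmonic replacement of $\psi$ in $B_\e\setminus S_i$. Minimality gives $\int_{B_\e}|\g(\psi-\bar\psi)|^2\le C\e^2$. As $\p S_i$ is locally Lipschitz, Morrey's iteration yields the H\"older bound. In the sets listed in the statement the replacement does not increase $W$, so $\psi=\bar\psi$.

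(2) The convergence of $\psi_n$ follows from (1) and Lemma \ref{strong}. Let $\phi$ be a competitor for the limit $\psi$ in a bounded open set $D$, and let $\zeta\in C_c^\infty(D)$ be a cut-off function equal to $1$ on $\{\phi\ne\psi\}$. Comparing $\psi_n$ with $\zeta\phi+(1-\zeta)\psi_n$, we obtain on $D$
\[
J(\psi)\le\liminf J_n(\psi_n)\le\limsup J_n(\psi_n)\le J(\phi)+C|D\cap\{\zeta<1\}|.
\]
Hence $\psi$ is a local minimizer. The choice $\phi=\psi$ shows that $\int rW_n(r,\psi_n)\to\int rW(r,\psi)$. Together with pointwise lower semicontinuity, this gives $W_n(r,\psi_n)\to W(r,\psi)$ in $L^1_{loc}$.
\end{proof}

By continuity, at most one of the levels $m_2,0,m_1$ occurs near a given point. Therefore Proposition \ref{reg} applies to $|\psi-m_i|$ in $\{r>R_i\}$ with $\kappa=q_i$. If $\Ld>0$, it also applies to $\psi$ near its zeros with $\kappa=\sqrt\Ld$. Put
\[
E_i=\{r>R_i,\ \psi=m_i\},\qquad\Gamma_i=\p E_i\cap\{r>R_i\}.
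\]
Then $\Gamma_i$ is a smooth curve on which $|\g\psi|=q_ir$. Near any point of $\{\psi=m_i\}$, including those with $r=R_i$, the distribution $\cL|\psi-m_i|$ is a non-negative Radon measure, and
\begin{equation}\label{meas}
\cL|\psi-m_i|\ge q_i\,\mathcal H^1|_{\Gamma_i}.
\end{equation}
We also record the following consequence of non-degeneracy.
\begin{itemize}
\item[(N)] If local minimizers $\psi_n$, with $\ld_n\to\ld>0$, tend to $m_i$ uniformly on a disc in $\{r>R_i\}$, then $\psi_n=m_i$ on any smaller concentric disc for large $n$.
\end{itemize}

Let $d_i=|m_i|/q_i$, $\Pi_0=q_1m_1+q_2|m_2|$, and
\[
\Psi(s)=\begin{cases}\min\{m_1,q_1s\},&s\ge0,\\ \max\{m_2,q_2s\},&s\le0,\end{cases}\qquad\phi_i=m_i\min\{1,y/y_i\}.
\]
The functions $\Psi(h-y)$ and $\Psi(y-h)$ describe horizontal jets moving to the left and to the right. Put
\[
h_1=\max\{Y_1+d_1,Y_2-d_2\},\qquad h_2=\max\{Y_1-d_1,Y_2+d_2\}.
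\]
Since $q_1>\sqrt\Ld$, the number $h_2$ exceeds the last zero of $\hat\sigma_1$. Comparing the end points of the linear pieces, we find for $y>0$
\begin{equation}\label{order}
\begin{aligned}
\Psi(y-h)&<\hat\sigma_1(y)\le\phi_1(y)&&\text{if }h\ge h_2,\ y<h+d_1,\\
\Psi(h-y)&>\hat\sigma_2(y)=\phi_2(y)&&\text{if }h\ge h_1,\ y<h+d_2.
\end{aligned}
\end{equation}

For large $\mu$ let $D_\mu=(-\mu,\mu)\times(0,\mu)$ and $\ell=\mu+\mu^2/2$. For $h_1-\ell\le s\le\ell-h_2$ define
\[
b_1(y)=\min\{\phi_1,\Psi(s+\ell-y)\},\qquad b_2(y)=\max\{\phi_2,\Psi(s-\ell+y)\}.
\]
Then $\phi_2\le b_2\le b_1\le\phi_1$ in $D_\mu$, and $b_i=\phi_i$ for $y\le Y_i$. Let $K$ be the set of admissible functions in $D_\mu$ with $J<\infty$, with $b_2\le\psi\le b_1$, and with the boundary values
\[
\psi(-\mu,\cdot)=b_1,\qquad\psi(\mu,\cdot)=b_2,\qquad\psi=\Psi(s-x)\ \text{ on }r=\mu,\qquad\psi=0\ \text{ on }r=0.
\]
As $s$ increases, the outlet moves up the left side of the box, along the top, and down the right side.

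\medskip\noindent
{\bf The truncated variational problem $(P_{\ld,s,\mu})$.} Minimize $J$ over $K$.

\subsection{Existence, uniqueness and monotonicity of the minimizer}

\begin{prop}\label{box}
Problem $(P_{\ld,s,\mu})$ has a unique minimizer. It is a local minimizer in $D_\mu$, it is non-increasing in $x$, and it depends continuously on $(\ld,s)$ in the sense of locally uniform convergence.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $\psi$ be admissible with the prescribed boundary values. We claim that truncating $\psi$ between $b_2$ and $b_1$ does not increase $J$.

Truncation at $\phi_i$ takes place in $\{r<r_i\}$, where $\cL\phi_i=0$. It does not change $W$ and does not increase the Dirichlet integral. Next let $F'=Q$. The quantity
\[
r^{-1}|\g\psi|^2+rW(r,\psi)-2\p_rF(\psi)
\]
is non-negative, and its integral differs from $J$ by a boundary term. If $h\ge h_2$, it vanishes for $\Psi(y-h)$ on the set where this function exceeds $m_2$. So replacing $\psi$ by $\max\{\psi,\Psi(s-\ell+y)\}$ does not increase $J$. The remaining truncation is symmetric, and the claim follows.

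The boundary and obstacle data have a Lipschitz extension which near the axis is $y$ times an affine function of $x$. Thus $K\ne\varnothing$, and $\inf_KJ$ is locally bounded in $(\ld,s)$. The direct method gives a minimizer, and by the claim it is a local minimizer. The argument of Lemma \ref{basic} shows that it is continuous up to the sides of the box.

{\bf Step 2.} Extend the functions in $K$ by $b_1$ to the left and by $b_2$ to the right. If $\psi,\psi'\in K$ and $\e\ge0$, then
\[
\max\{\psi(x,r),\psi'(x+\e,r)\}\qquad\text{and}\qquad\min\{\psi(x-\e,r),\psi'(x,r)\}
\]
belong to $K$, and their energies add up to $J(\psi)+J(\psi')$. So both are minimizers if $\psi$ and $\psi'$ are. It follows that a minimizer $\overline\psi$ with the largest integral is the largest minimizer and is non-increasing in $x$. Likewise there is a smallest minimizer $\underline\psi$, which is non-increasing in $x$.

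For small $\e>0$ consider the minimizer $\max\{\underline\psi(x,r),\overline\psi(x+\e,r)\}$. It coincides with $\underline\psi$ near the points of $(N_1\cup N_2)\setminus\{A_1,A_2\}$ in $D_\mu$. Here we use that a minimizer omits the value $m_i$ in $\{r<R_i\}\setminus S_i$. Indeed, near a point of this connected set where it equals $m_i$, it is $\cL$-harmonic and hence constant, while it is small near the axis.

The sets $\{0<\underline\psi<m_1\}$ and $\{m_2<\underline\psi<0\}$ are connected, because their horizontal sections are intervals, which are non-empty for an interval of heights. By analyticity the two minimizers coincide on both sets. Letting $\e\to0$, we get $\overline\psi=\underline\psi$ wherever $\underline\psi\notin\{m_2,0,m_1\}$. On each horizontal line the two functions are continuous and monotone and have the same end values. Hence $\overline\psi\equiv\underline\psi$.

{\bf Step 3.} Let $(\ld_n,s_n)\to(\ld,s)$, and let $\psi$ be a weak limit of the minimizers $\psi_n$. Given $\phi\in K$ and a cut-off function $\zeta\in C_c^\infty(D_\mu)$, compare $\psi_n$ with the truncation of $\phi+(1-\zeta)(\psi_n-\psi)$. When the Dirichlet integrals are expanded, the terms quadratic in $\g(\psi_n-\psi)$ have the favorable sign. We get $J(\psi)\le J(\phi)+C|\{\zeta<1\}|$. Thus $\psi$ is the minimizer of $(P_{\ld,s,\mu})$, and Lemma \ref{basic} gives the convergence.
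\end{proof}

\subsection{Some properties of the free boundaries}

By a \emph{monotone minimizer} we mean either the minimizer of a problem $(P_{\ld,s,\mu})$, or a local minimizer in $H$ with $\psi_x\le0$ and $\phi_2\le\psi\le\phi_1$. In the second case we put $\mu=\infty$. In both cases $\sigma_1$ and $\sigma_2$ denote the limits of $\psi$ as $x\to-\mu$ and $x\to\mu$. We write $\cE(\sigma)=\int(\sigma'^2+W(r,\sigma))\,dy$.

\begin{lemma}\label{ends}
Let $\psi$ be a monotone minimizer.

{\rm(1)} $\{\psi=m_i\}=S_i\cup\overline{E_i}$. In $\Om$, away from the sets $\overline{E_i}\cap\{r=R_i\}$, one has in the sense of distributions
\begin{equation}\label{mom}
\Div(r\,\bu\otimes\bu)+r\g p=0.
\end{equation}

{\rm(2)} $\sigma_i=m_i$ on $[y_i,Y_i]$. For $y\ge Y_1$, $\sigma_1$ is either $m_1$ or of the form $\Psi(h-y)$. For $y\ge Y_2$, $\sigma_2$ is either $m_2$ or of the form $\Psi(y-h)$.

{\rm(3)} If $\mu=\infty$, then $|\g\psi|\le Cr$ for small $r$, and $\sigma_i$ minimizes $\cE$ on $[0,y_i]$ with the end values $0$ and $m_i$.
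\end{lemma}

\begin{proof}
(1) The points with $r<R_i$ were treated in Step 2 above. Suppose that $\psi=m_i$ at a point of $\{r=R_i\}$ outside $S_i\cup\overline{E_i}$. Nearby $W(r,\psi)=q_i^2$, so $\psi$ equals its harmonic replacement. Hence $\psi\equiv m_i$ nearby, which is a contradiction. Away from the exceptional sets, $W$ is locally independent of $r$ on the local range of $\psi$. There \eqref{mom} is the equation obtained from inner variations of $J$.

(2), (3) For $\mu<\infty$ there is nothing to prove, so let $\mu=\infty$. For small $\e$ the functions $\e^{-2}\psi(x_0+\e x,\e r)$ are uniformly bounded near $(0,1)$, and they minimize $\int(r^{-1}|\g\phi|^2+\Ld r\one_{\{\phi>0\}})$. Proposition \ref{reg}(1), or the interior estimate if $\Ld=0$, gives $|\g\psi|\le Cr$.

By the energy bound, $\sigma_i\in H^1_{loc}([0,\infty))$, so $\sigma_i=m_i$ on $[y_i,Y_i]$. By Lemma \ref{basic}(2), $\sigma_i$ is a local minimizer without obstacles in $\{r<r_i\}$ and in $\{r>R_i\}$. Comparison on long rectangles shows that it minimizes $\cE$ on compact subintervals of $(0,y_i)$ and $(Y_i,\infty)$. By approximation the end points $0$, $y_i$, $Y_i$ may be included.

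Comparison with a constant shows that $\cE(\sigma_1)$ is finite on $(Y_1,\infty)$. So $\sigma_1$ takes one of the values $m_1,m_2$ at arbitrarily large heights $Y$. If this value is $m_1$, then $\sigma_1\equiv m_1$, because that constant has zero energy. If it is $m_2$, then on $[Y_1,Y]$
\begin{equation}\label{1d}
\cE(\sigma_1)\ge2\int Q(\sigma_1)|\sigma_1'|\,dy\ge2\Pi_0=\cE(\Psi(h_1-y)).
\end{equation}
Equality must hold. Thus $\sigma_1$ is monotone, and $|\sigma_1'|=Q(\sigma_1)$ where $m_2<\sigma_1<m_1$. This means that $\sigma_1=\Psi(h-y)$ for some $h$. The proof for $\sigma_2$ is the same.
\end{proof}

\begin{lemma}\label{flat}
A monotone minimizer cannot be $\cL$-harmonic on one side of a horizontal segment at a height $r\ge R_i$ and have the Cauchy data $\psi=m_i$, $|\g\psi|=q_ir$ on this segment.
\end{lemma}

\begin{proof}
Otherwise $\psi=\Psi(\pm(y-h))$ on that side, by uniqueness for the Cauchy problem. By analyticity the identity extends to the entire horizontal strip between the levels $m_i$ and $0$. The jump condition on $y=h$ provides the Cauchy data of the other phase. So the identity extends further, to the level $m_j$, $j\ne i$, or to the top of the box.

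At each stage the open strip avoids the heights $[r_1,R_1]$ and $[r_2,R_2]$, by Lemma \ref{ends}(2). Its first edge lies in $\{r\ge R_i\}$, so the strip lies above $R_i$. Its last edge lies in $\{r\ge R_j\}$ by Lemma \ref{ends}(1), so the strip also lies above $R_j$. But there $\sigma_1$ is non-increasing and $\sigma_2$ is non-decreasing, and they cannot both equal $\Psi(\pm(y-h))$.
\end{proof}

For $r>R_i$ define, with values in $[-\mu,\mu]$,
\[
g_1(r)=\sup\{x\mid\psi(x,r)=m_1\},\qquad g_2(r)=\inf\{x\mid\psi(x,r)=m_2\},
\]
where $\sup\varnothing=-\mu$ and $\inf\varnothing=\mu$. A discontinuity of $g_i$ would produce a horizontal segment in $\Gamma_i$. By Lemma \ref{flat}, $g_i$ is therefore continuous, and $\Gamma_i$ is the part of its graph in $\{|x|<\mu\}$.

\begin{lemma}\label{kcont}
The limits $k_i(\psi)=g_i(R_i+0)-f_i(R_i)$ exist in $[-\infty,\infty]$. If monotone minimizers $\psi_n$ converge to a monotone minimizer $\psi$, with $\ld_n\to\ld>0$ and $\mu_n\to\mu\le\infty$, then $k_i(\psi_n)\to k_i(\psi)$.
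\end{lemma}

\begin{proof}
Let $i=1$. If $g_1$ had no limit, $\Gamma_1$ would have infinite length near a compact segment of $\{r=R_1,\ \psi=m_1\}$. This contradicts \eqref{meas}.

By (N), $g_{1,n}(r)\to g_1(r)$ for each $r>R_1$. Suppose that $g_{1,n}(R_1+0)\to\alpha\ne\beta=g_1(R_1+0)$ along a subsequence. Choose a bounded open interval $I$ whose closure lies strictly between $\alpha$ and $\beta$ and does not contain $f_1(R_1)$. Let $D=I\times(R_1-\delta,R_1+\delta)$, with upper half $D^+$, lower half $D^-$ and middle segment $T$. Then $\psi=m_1$ on $\overline T$. We take $\delta$ so small that $\psi$ and $\psi_n$ are positive in $D$.

{\bf Case 1.} $\alpha>\beta$. For small $\delta$, $\psi<m_1$ in $D^+$, so $\psi$ is smooth in $D^+\cup T$ and $v=0$ on $T$. Each $\psi_n$ equals $m_1$ in a thin layer above $T$, where $\bu_n=0$ and $p_n=0$. Hence $(\bu_n,p_n)\one_{D^+}$ satisfies \eqref{mom} in $D$. By Lemma \ref{basic}(2), so does $(\bu,p)\one_{D^+}$. The radial component gives $p=0$ on $T$, which contradicts Lemma \ref{flat}.

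{\bf Case 2.} $\alpha<\beta$ and $T$ lies to the right of $A_1$. For small $\delta$, $\psi=m_1$ in $D^+$ and $\psi<m_1$ in $D^-$. By Lemma \ref{ends}(1), each $\psi_n$ satisfies \eqref{mom} in $D$, and hence so does $\psi$. Thus the trace of $p$ on $T$ from below vanishes, which again contradicts Lemma \ref{flat}.

{\bf Case 3.} $\alpha<\beta$ and $T$ lies to the left of $A_1$. For small $\delta$, $\psi\equiv m_1$ in $D$, so $\cL\psi_n\to0$ in $D$ as distributions. But $\Gamma_{1,n}$ crosses $I\times(R_1,R_1+\delta/2)$ from left to right. This contradicts \eqref{meas}.
\end{proof}

\subsection{Continuous fit conditions of the free boundaries}

\begin{lemma}\label{apriori}
There are $0<\ld_0<\ld_1$ such that, for all sufficiently large $\mu$ and all $s$, the minimizer of $(P_{\ld,s,\mu})$ has the following properties. If $\ld=\ld_0$, then $k_2>0$. If $\ld=\ld_1$, then $k_1>0$ or $k_2<0$.
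\end{lemma}

\begin{proof}
Let $B'\subset B\Subset H$ be concentric open discs with center $Z_0$ and $B\cap S_2=\varnothing$. Suppose that $\psi\ge m_2+\delta$ in $B'$, where $0<\delta\le|m_2|$. In $B\setminus B'$ take $\phi=c_1+c_2e^{-N|Z-Z_0|^2}$, with the values $m_2+\delta$ on $\p B'$ and $m_2$ on $\p B$. For $N$ large, $\cL\phi\ge0$ and $|\g\phi|\ge c\delta r$. Comparing $\psi$ with $\max\{\psi,\phi\}$ in the annulus, we find
\[
c^2\delta^2\int_{\{\psi=m_2\}}r\le\int\frac{|\g(\phi-\psi)^+|^2}r\le\ld\int_{\{\psi=m_2\}}r.
\]
Hence $\psi\ge\phi$ if $\ld<c^2\delta^2$. Apply this along a fixed finite chain of discs. The chain starts in $\{r<r_2\}$, where $\psi\ge\phi_2>m_2$. It ends with a disc which touches $S_2$ from above at $(f_2(R_2)+1,R_2)$. We obtain $k_2\ge1$ for small $\ld$.

Next suppose that $k_1\le0\le k_2$ for a sequence of minimizers with $\ld\to\infty$. Let $R_j=\min\{R_1,R_2\}$. Fix a small disc $B\Subset\Om$ centered on $r=R_j$; if $R_1\ne R_2$, take it below the higher mouth. By Lemma \ref{ends}(1), \eqref{mom} holds in $B$. Let $B'$ be the concentric disc of half the radius, and divide $B\setminus B'$ into $N\approx\sqrt\ld$ annuli of equal width. On one of them $\int|\g\psi|^2\le C\ld/N$. Use this annulus to interpolate between $\psi$ outside and $m_j$ inside. Since $\ld\le W\le\ld+\Ld$ for $r<R_j$, minimality gives
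\[
\int_{B'}|\g\psi|^2+\int_{B'\cap\{r>R_j\}}W(r,\psi)\le C(\ld/N+N)\le C\sqrt\ld.
\]
Thus $\bu/\sqrt\ld\to0$ in $L^2(B')$ and $2p/\ld\to\one_{\{r<R_j\}}$ in $L^1(B')$. By \eqref{mom} the last function is constant in $B'$, which is absurd.
\end{proof}

\begin{prop}\label{fit}
For some $\ld>0$ there is a monotone minimizer in $H$ with $k_1=k_2=0$.
\end{prop}

\begin{proof}
Fix a large $\mu$. Parametrize $\ld\in[\ld_0,\ld_1]$ by $\alpha\in[-1,1]$, and $s\in[h_1-\ell,\ell-h_2]$ by $\beta\in[-1,1]$, both affinely and increasingly. By Proposition \ref{box} and Lemma \ref{kcont}, $k=(k_1,k_2)$ is a continuous map of the square into $\R^2$.

If $\beta=1$, then $\psi\ge\Psi(y-h_2)$. By the definition of $h_2$, either $g_1\equiv\mu$ or $g_2\equiv\mu$, so $k_1>0$ or $k_2>0$. Similarly, $k_1<0$ or $k_2<0$ if $\beta=-1$. Together with Lemma \ref{apriori}, this shows that on the boundary of the square $k$ is never a non-positive multiple of $(\beta+\alpha,\beta-\alpha)$. The linear homotopy shows that $k$ has degree $\pm1$, so $k$ has a zero. Now let $\mu\to\infty$ and apply Lemmas \ref{basic} and \ref{kcont}.
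\end{proof}

\subsection{Existence of the impinging outgoing jet}\label{sec-ex}

In this subsection we assume \eqref{radii}, and $\psi$ is the function given by Proposition \ref{fit}. Equation \eqref{mom} now holds in the whole of the simply connected set $\Om$. Hence the first formula in \eqref{chi} defines a locally Lipschitz function $\chi$ in $\Om$, and $\g\chi=0$ a.e. in $E_1\cup E_2$.

\begin{prop}\label{struct}
One has $\sigma_i=\hat\sigma_i$. The functions $g_i$ are finite and smooth on $(R_i,\infty)$, the set $\Gamma=\{\psi=0\}$ is a graph as in condition {\rm(2)}, and $\psi$ solves \eqref{fbp}. Moreover, $v>0$ in $(\overline{\Om_i}\cap H)\setminus\{A_i\}$. The function $\chi$ is constant on each $E_i$, and $\Pi=\chi|_{E_1}-\chi|_{E_2}$ satisfies
\begin{equation}\label{Pi}
|\Pi|<\Pi_0.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1.} We show that $\sigma_i=\hat\sigma_i$ on $[0,y_i]$. Let $j\ne i$. By Lemma \ref{ends}(3) it suffices to show that $\sigma_i$ omits the value $m_j$ on this interval, since then $W=Q^2$ along $\sigma_i$, while $W\le Q^2$ always.

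Suppose that $\sigma_i$ first reaches $m_j$ at $\alpha<y_i$. Since $k_j=0$, we have $\psi\ne m_j$ in $\{r\le R_j\}\setminus S_j$. By monotonicity, $\alpha>Y_j$. On $[0,\alpha]$ the energy of $\sigma_i$ is $e_j(\alpha)$. Compare $\sigma_i$ with profiles which reach $m_j$ slightly earlier and then stay there. This gives $e_j'(\alpha)\le0$. By \eqref{eprime} and $q_1>\sqrt\Ld$, it follows that $|m_j|\ge q_j\alpha$. Let $\beta\in(\alpha,y_i)$ be a zero of $\sigma_i$. By \eqref{radii}, on $[0,\beta]$ we have
\[
\cE(\sigma_i)\ge2\int_0^\beta Q(\sigma_i)|\sigma_i'|\,dy\ge4q_j|m_j|\ge4\ld\alpha>4\ld Y_j\ge\ld y_i>\ld\beta=\cE(0).
\]
This contradicts minimality.

{\bf Step 2.} By Lemma \ref{ends}(2) and $\sigma_1\ge\sigma_2$, three possibilities remain:
\begin{itemize}
\item[(a)] $\sigma_1=\hat\sigma_1$ and $\sigma_2=\hat\sigma_2$;
\item[(b)] $\sigma_1=\hat\sigma_1$ and $\sigma_2=\max\{\hat\sigma_2,\Psi(y-h)\}$;
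\item[(c)] $\sigma_1=\min\{\hat\sigma_1,\Psi(h-y)\}$ and $\sigma_2=\hat\sigma_2$.
\end{itemize}
Since $k_1$ and $k_2$ are finite, $h>h_2$ in case (b) and $h>h_1$ in case (c). By \eqref{order}, in all cases $\sigma_1(y)>\sigma_2(y)$, unless both equal $m_1$ or both equal $m_2$.

The set $\{\psi=0\}$ has no interior. Otherwise $\psi\le0$ in a half-strip extending to the right, so $\psi\equiv0$ there by Lemma \ref{basic}(1) and analyticity. But $\sigma_2$ vanishes on no interval. For $\Ld>0$ it follows from the strong maximum principle and Proposition \ref{reg} that $\Gamma=\{\psi=0\}$ is a smooth curve separating the two signs, on which the jump condition holds. By Hopf's lemma neither one-sided gradient vanishes on $\Gamma$.

The function $rv=-\psi_x\ge0$ is $\cL$-harmonic in each phase. If it vanished at an interior point, $\psi$ would be constant on a whole horizontal line, with a value in $(m_2,m_1)$. This contradicts $\sigma_1>\sigma_2$. So $v>0$ in both phases, and also on $\Gamma$ if $\Ld=0$. Hopf's lemma gives $v>0$ on $N_i\setminus\{A_i\}$.

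Suppose that $v=0$ at a point of $\Gamma_i$. There the tangent is horizontal and $u\ne0$. By Hopf's lemma and the continuity equation, $u_x=-v_r\ne0$. On the other hand, differentiating $|\bu|^2=q_i^2$ along $\Gamma_i$ gives $uu_x=0$, a contradiction. Similarly, suppose that $\Ld>0$ and $v=0$ at a point of $\Gamma$. The one-sided values of $u$ are non-zero and have the same sign. Those of $u_x=-v_r$ are non-zero and have opposite signs. This contradicts the tangential derivative of the jump condition. Thus all three free boundaries are locally smooth graphs over $r$, and \eqref{hod} and \eqref{cal} are available away from $A_1$ and $A_2$.

{\bf Step 3.} We exclude (b); case (c) is symmetric. By (N), $g_1>-\infty$ everywhere, $g_1$ is finite exactly for $Y_1<y<h+d_1$, and $g_2$ is finite exactly for $Y_2<y<h-d_2$. So each $E_i$ is connected, and $\Pi$ is well defined.

Choose $h'\in(h_2,h)$ and let $\tau(y)=\Psi(y-h')$ for $h'-d_2\le y\le h'+d_1$. By \eqref{order}, $\sigma_2<\tau<\sigma_1$ in the open interval. Hence the graph of $\tau$ is the hodograph image of a compact arc from $\Gamma_2$ to $\Gamma_1$. Since $\tau'=Q(\tau)$ and $v>0$, formula \eqref{cal} gives
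\begin{equation}\label{strict}
\Pi<\int Q(\tau)^2\,dy=\Pi_0.
\end{equation}
For large $x$, the vertical segment $h'-d_2\le y\le h+d_1$ also joins $E_2$ to $E_1$. Thus, by Lemma \ref{basic}(2),
\[
\Pi=\int_n^{n+1}\int_{h'-d_2}^{h+d_1}(u^2+p)\,dy\,dx\longrightarrow\int\Psi'(y-h)^2\,dy=\Pi_0,
\]
which is a contradiction.

Hence (a) holds, and by (N) both $g_i$ are finite. Let $y_*$ be the last zero of $\hat\sigma_1$. Then $\psi(\cdot,y)$ has exactly one zero $g$ if $y>y_*$, and it is negative if $0<y\le y_*$. This gives condition (2). Finally, the argument for \eqref{strict}, applied to $\Psi(y-h')$ and $\Psi(h'-y)$ with $h'$ large, proves \eqref{Pi}.
\end{proof}

\subsection{Smooth fit conditions}

The next lemma applies both to the flow just constructed and to an arbitrary solution.

\begin{lemma}\label{lip}
Let $\psi\in H^1\cap C^0$ satisfy \eqref{fbp} near $A_i$. Suppose that $g_i$ is continuous, and $C^1$ for $r>R_i$. Suppose that, except possibly at $A_i$, $\bu$ is continuous up to the boundary and $v>0$. Then $\bu$ is H\"older continuous up to the boundary near $A_i$, $v(A_i)>0$, and $g_i$ is $C^1$ at $R_i$.
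\end{lemma}

\begin{proof}
Let $i=1$, and let $D=\{|r-R_1|<\delta,\ g_1(r)<x<f_1(R_1)+\delta'\}$ be a small Jordan domain in $\Om_1$. Let $\Phi$ map the upper half-disc conformally onto $D$, so that $(-1,0)$, $0$ and $(0,1)$ correspond to $\Gamma_1$, $A_1$ and the wall.

We first show that $\Phi$ is H\"older continuous on $[-\frac12,\frac12]$. A wall arc of length $l$ has harmonic measure at least $cl^N$ in the Lipschitz domain $D\cap\{r<R_1\}$, and hence in $D$. This proves the claim on $[0,\frac12]$. Next let $\g\varphi=\bu$. Then $\varphi\circ\Phi$ is an $H^1$ solution of $\Div((r\circ\Phi)\g\,\cdot\,)=0$. Its conormal derivative vanishes on the diameter, because $\psi\circ\Phi$ is constant there. By reflection and De Giorgi's theorem, $\varphi\circ\Phi$ is H\"older continuous. On $\Gamma_1$ the function $\varphi/q_1$ is the arc length. This proves the claim on $[-\frac12,0]$.

The function $f=\log(u-\mathrm iv)$ has imaginary part in $(-\pi,0)$. In the variable $x+\mathrm ir$ it satisfies $\bar\p f=-v/(2r(u-\mathrm iv))$, which is bounded. Subtracting a Cauchy transform, we can write $f=f_0+\omega$, where $f_0$ is holomorphic in $D$ and $\omega$ is H\"older continuous in the plane. Now $\operatorname{Im}f$ is given on the wall by its slope, and $\operatorname{Re}f=\log q_1$ on $\Gamma_1$. So $F(\xi)=f_0(\Phi(\xi^2))$ is holomorphic in a quarter disc and has bounded imaginary part. Near $0$, $\operatorname{Im}F$ is H\"older continuous on the real radius, and $\operatorname{Re}F$ is H\"older continuous on the imaginary radius.

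Extend these two boundary functions evenly and with compact support. Let $F_1$ be the Schwarz integral in the upper half-plane with the first one as imaginary part, normalized to be purely imaginary on the imaginary axis. Let $F_2$ be the Schwarz integral in the right half-plane with the second one as real part, normalized to be real on the real axis. Both are H\"older continuous by Privalov's theorem. By two reflections, $F-F_1-F_2$ extends to a punctured disc. Its imaginary part is bounded, so the singularity is removable.

Thus $F$ is H\"older continuous near $0$. In particular, $\bu$ has a limit at $A_1$, of modulus $q_1$ and tangent to the wall. So $v(A_1)>0$ and $g_1'=u/v$ is continuous. Since $\p D$ is now $C^1$ near $A_1$, the map $\Phi^{-1}$ is H\"older continuous there, and so is $f$.
\end{proof}

By Lemma \ref{ends}(3), Proposition \ref{struct} and Lemma \ref{lip}, the flow of Section \ref{sec-ex} satisfies conditions (1)--(4), except possibly for $g_2-g_1\to0$. That property is proved in Section \ref{sec-as}.

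\subsection{The properties of the interface}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\psi$ be any solution, and let $a$ be as in Lemma \ref{up}.

If $\Ld=0$, then $\psi$ is $C^1$ across $\Gamma$, so it is $\cL$-harmonic in $G$. Hence $\sigma_1$ is affine on $(0,y_1)$ and $r_*=0$. The function $\psi/y$ is harmonic near the axis of $\R^5$, and it tends to $m_1/y_1$ and $m_2/y_2$ at the two ends. Its $x$-derivative is negative also on the axis, by the strong maximum principle. The implicit function theorem gives the assertion. From now on $\Ld>0$.

{\bf Step 1.} Let $\zeta\in C_c^\infty(\R\times(-r_1,r_1))$ be non-negative and even in $r$. We claim that
\begin{equation}\label{length}
\sqrt\Ld\int_\Gamma\zeta\,d\mathcal H^1\le\int_H\psi^+\cL\zeta\,dx\,dr=\int_H\psi^+\Big(\frac{\zeta_{xx}}{2y}+\zeta_{yy}\Big)dx\,dy.
\end{equation}
Indeed, $\cL\psi^+\ge\sqrt\Ld\,\mathcal H^1|_\Gamma$ in $\{0<r<r_1\}$. Green's formula in $\{y>\e\}$ gives \eqref{length} for this region, with the additional term $\int_{\{y=\e\}}(\psi^+\zeta_y-\zeta\psi^+_y)\,dx$ on the right. As $0\le\psi^+\le ay$, an integration by parts shows that the average of this term over $\e\in(0,\delta)$ is at most $C\delta$. The claim follows.

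So $\Gamma$ has finite length in bounded sets near the axis, and $g(r_*+0)$ exists in $[-\infty,\infty]$. Apply \eqref{length} to the horizontal translates of $\zeta$ and use Lemma \ref{up}. Far to the right, the right-hand side tends to $0$. Hence $g(r_*+0)\ne+\infty$. Far to the left, it tends to $a\int\zeta(x,r_*)\,dx$. Hence $g(r_*+0)=-\infty$ implies $\sqrt\Ld\le a$.

{\bf Step 2.} We show that $g(r_*+0)=-\infty$ implies $\sqrt\Ld=a$. Suppose that $\sqrt\Ld<b<a$. Fix $\delta\in(0,\frac1{12})$ with $b(1+8\delta)<a$ and $r_*^2+\delta^2<r_1^2$, and put $\beta(s)=s+8s^{3/2}$. If $x_0$ is sufficiently negative, then for $x\le x_0+1$ we have
\[
\psi>0\ \text{ if }\ \delta^2/4\le r^2-r_*^2\le\delta^2,\qquad\psi>\tfrac b2\beta(\delta^2)\ \text{ if }\ r^2-r_*^2=\delta^2.
\]
Let $\tau$ be the supremum of $r^2-r_*^2-(x-x_0)^4$ on $\{\psi\le0,\ r^2\le r_*^2+\delta^2\}$. Since $g(r_*+0)=-\infty$, we have $\tau>0$. The supremum is attained at a point $Z$, whose height $r_Z$ satisfies $0<r_Z^2-r_*^2<\delta^2/4$. Put
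\[
s=r^2-r_*^2-(x-x_0)^4-\tau,\qquad D=\{s>0,\ r^2<r_*^2+\delta^2\}.
\]
Then $D\subset\Om_1$ and $Z\in\p D\cap\Gamma$. In $D$ we have $\beta'(s)\le2$, $\beta''(s)\ge6/r$ and $(x-x_0)^2\le r$. Therefore
\[
r\cL\beta(s)\ge4r^2\beta''(s)-12(x-x_0)^2\beta'(s)\ge0.
\]
The maximum principle gives $\psi\ge\frac b2\beta(s)$ in $D$, and so $|\g\psi^+(Z)|\ge br_Z$.

On the other hand, far to the left the function $\psi^-/r^2$ is bounded and subharmonic in the cylinder $\{r<r_1\}$ of $\R^5$. It tends to $0$ pointwise off the axis as $x\to-\infty$. By the mean value inequality the convergence is uniform in smaller cylinders. Since $|\g s(Z)|\ge2r_Z$ and $D^2s$ is bounded, $D$ contains a disc of radius $cr_Z$ with $Z$ on its boundary, where $c$ is small and independent of $x_0$. The subsolution $\psi^-$ vanishes on this disc, and it is $o(r_Z^2)$ on the doubled disc as $x_0\to-\infty$. Comparison with an $\cL$-harmonic function in the annulus gives $|\g\psi^-(Z)|=o(r_Z)$. The jump condition now yields $b^2\le\Ld+o(1)$, a contradiction.

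{\bf Step 3.} Suppose that $r_*=0$ and $x_b=g(0+0)$ is finite. The function $\omega=\psi^+/y$ extends to a subharmonic function in the cylinder $\{r<r_1\}$ of $\R^5$, and $0\le\omega<a$ off the axis. So its value $\omega_b$ at $(x_b,0)$ satisfies $\omega_b<a$. By upper semicontinuity and the mean value inequality, $\omega(x_b+\e x,\e r)\to\omega_b$ locally in measure as $\e\to0$. Rescaling \eqref{length}, we obtain for the curves $\Gamma^\e=\e^{-1}(\Gamma-(x_b,0))$
\[
\limsup_{\e\to0}\sqrt\Ld\int_{\Gamma^\e}\zeta\,d\mathcal H^1\le\omega_b\int\zeta(x,0)\,dx.
\]
Each $\Gamma^\e$ joins the origin to infinity. Taking $\zeta$ supported off the axis, we see that $\Gamma^\e$ eventually avoids every compact subset of $H$. Thus $(g(r)-x_b)/r$ tends to $+\infty$ or to $-\infty$, and $\Gamma^\e$ converges to a half-axis. Taking $\zeta$ supported near a point of this half-axis, we get $\sqrt\Ld\le\omega_b<a=\sqrt{\Ld_*}$. The limit $-\infty$ would force $\omega_b=0$, so the limit is $+\infty$.

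To summarize, either $g(r_*+0)$ is finite and $\Ld<\Ld_*$, or $g(r_*+0)=-\infty$ and $\sqrt\Ld=m_1/(y_1-y_*)\ge\sqrt{\Ld_*}$. This proves the theorem.
\end{proof}

In particular, every solution has $\sigma_i=\hat\sigma_i$. Hence \emph{the hodograph domain $\cD$ depends only on the data.}

\subsection{Optimality of the condition on the radii}

\begin{proof}[Proof of Theorem \ref{thm1}{\rm(2)}]
Here $y_1>4Y_2$ and $\Ld=0$. Suppose that a solution exists, and consider the polygon in $\cD$ with vertices
\[
(1/n,0),\qquad(Y_2,m_2),\qquad(y_1-Y_2,m_2),\qquad(\eta_{1,n},m_1).
\]
Its middle side corresponds to a part of $\Gamma_2$, where $\chi$ is constant. Apply \eqref{cal} on the other two sides and use Lemma \ref{wall}. As $n\to\infty$ we get
\[
\ld y_1\le e_1(y_1)\le\frac{m_2^2+(m_1-m_2)^2}{Y_2}+2\ld Y_2.
\]
Since $y_1-2Y_2>2Y_2$, there is $\delta>0$, depending only on $y_1/Y_2$, such that
\begin{equation}\label{slow}
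\sqrt\ld\le(1-\delta)|m_2|/Y_2\qquad\text{whenever }m_1\le\delta|m_2|.
\end{equation}

Now let $b(x)=R_2-\e\tanh x$, where $\e<R_2$, and let $N_2$ be the wall $r=b(x)$, $x\ge0$. Let $\omega$ be the bounded harmonic function in $\{r<b(x)\}\subset\R^5$ with boundary values $2m_2/b^2$, and put $\phi=y\omega$. By the Schauder estimates, $\omega/m_2\to1/Y_2$ in $C^1$ as $\e\to0$. We can therefore fix $\e$, independently of $m_2$, so that the inner normal derivative of $\phi$ on $r=b(x)$ exceeds $(1-\delta)r|m_2|/Y_2$.

The number $\xi=\max\{b^{-1}(r)-g_2(r)\mid R_2\le r<R_2+\e\}$ exists and is non-negative. The channel $\{r<b(x+\xi)\}$ lies in $G$, and its boundary touches $\Gamma_2\cup\{A_2\}$ at a point $Z$. By the maximum principle for bounded harmonic functions in subdomains of a cylinder of $\R^5$, we have $\psi(x,r)\ge\phi(x+\xi,r)$ in the channel. Both sides equal $m_2$ at $Z$. Comparing the normal derivatives at $Z$, we get $\sqrt\ld>(1-\delta)|m_2|/Y_2$. This contradicts \eqref{slow}.
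\end{proof}

\section{Uniqueness of the impinging outgoing jet}

\begin{proof}[Proof of Theorem \ref{thm3}]
Consider two solutions, the second one marked with tildes, and assume that $\kappa=(\ld-\tilde\ld)/2\ge0$. On their common hodograph domain $\cD$ define
\[
w=X-\tilde X,\qquad z=\chi-\tilde\chi-\kappa y.
\]
Then $z_t=u-\tilde u$ and $z_y=p-\tilde p-\kappa=\frac12(|\tilde\bu|^2-|\bu|^2)$. Using \eqref{hod}, we compute
\begin{equation}\label{jac}
w_yz_t-w_tz_y=\frac1{2r}\Big(\frac1v+\frac1{\tilde v}\Big)|\bu-\tilde\bu|^2.
\end{equation}
On the boundary line $t=m_i$ we have
\begin{equation}\label{bc}
w=0\ \text{ for }y_i<y\le Y_i,\qquad z_y=-\kappa\ \text{ for }y\ge Y_i.
\end{equation}

{\bf Step 1.} We cut off the upstream part of $\cD$ by arcs on which $z$ is small. Let $\eta_{i,n}$ be given by Lemma \ref{wall}, let $Z_n=(n^{-1},-n^{-2})$, and let $\gamma_n$ be the polygon with vertices
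\[
(\eta_{2,n},m_2),\qquad Z_n,\qquad(y_*+2n^{-1},0),\qquad(\eta_{1,n},m_1).
\]
For large $n$ it lies in $\cD$ and is a graph $y=\gamma_n(t)$ over $[m_2,m_1]$. Every point of $\cD$ belongs to $\cD_n=\{m_2\le t\le m_1,\ y\ge\gamma_n(t)\}$ for large $n$.

The part of $\gamma_n$ from $Z_n$ to $(\eta_{i,n},m_i)$ is a graph $t=\tau(y)$. By the form of $\hat\sigma_i$, it satisfies $\int(\tau'^2+Q(\tau)^2)\,dy\to e_i(y_i)$. Since $\chi(Z_n)\to0$, formula \eqref{cal} and Lemma \ref{wall} give
\[
\int\big[(u-\tau')^2+v^2\big]dy\to0.
\]
The same holds for the second solution. Subtracting the two versions of \eqref{cal}, we find
\[
2\,\frac{dz}{dy}=\big[(\tilde u-\tau')^2+\tilde v^2\big]-\big[(u-\tau')^2+v^2\big].
\]
Therefore $\sup_{\gamma_n}|z|\to0$.

{\bf Step 2.} We show that $z\le z_0:=\max\{z(Y_1,m_1),z(Y_2,m_2)\}$ in $\cD$. By \eqref{bc} this holds on both free boundaries. Suppose that $\sup z>z_0$. Choose a non-degenerate compact interval $I\subset(z_0,\sup z)$ with $0\notin I$. Let $\beta$ be a non-decreasing $C^1$ function, equal to $0$ to the left of $I$ and to $1$ to the right of $I$. Stokes' formula on the polygon $\cD_{n,T}=\cD_n\cap\{y\le T\}$ gives
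\[
\int_{\cD_{n,T}}\beta'(z)(w_yz_t-w_tz_y)\,dy\,dt=-\oint_{\p\cD_{n,T}}\beta(z)\,dw.
\]
The walls do not contribute, since $w=0$ there. The free boundaries do not contribute, since $\beta(z)=0$ there. For large $n$ the arc $\gamma_n$ does not contribute either, since $\beta(z)$ is constant on it and $w$ vanishes at both of its ends. As $X$ and $\tilde X$ are monotone in $t$, the contribution of $y=T$ is at most $(g_2-g_1)+(\tilde g_2-\tilde g_1)$ in absolute value. This tends to $0$ as $T\to\infty$.

By \eqref{jac}, $\bu=\tilde\bu$ and hence $\g z=0$ wherever $\beta'(z)\ne0$. So $\beta(z)$ is constant in $\cD_n$. This is impossible, because it takes both values $0$ and $1$ for large $n$.

{\bf Step 3.} Thus $z$ attains its maximum at a point $(Y_i,m_i)$. By the smooth fit, $z$ is $C^1$ along the line $t=m_i$ on both sides of this point, and its derivative there is $-\kappa$. Hence $\kappa=0$, that is, $\ld=\tilde\ld$. The two velocities at $A_i$ now have the same modulus and the same direction. So $\g z(Y_i,m_i)=0$.

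Put $\xi=\g_{y,t}(\chi-\ld y/2)=(p-\ld/2,u)$ and
\[
\mathcal F(\xi)=-r^{-1}\big(\Ld\one_{\{t>0\}}-2\xi_1-\xi_2^2\big)^{1/2}=-v/r.
\]
For fixed $(y,t)$ this function has a convex domain and a positive definite Hessian. Moreover, $\g_\xi\mathcal F(\xi)=(-X_t,X_y)$ is divergence free in the sense of distributions, also across $t=0$. Consequently
\[
\Div(\mathcal A\g z)=0,\qquad\mathcal A=\int_0^1D^2_\xi\mathcal F\big(s\xi+(1-s)\tilde\xi\big)\,ds.
\]
The matrix $\mathcal A$ is locally bounded and locally uniformly elliptic in $\cD$. By Lemma \ref{lip} it is H\"older continuous near $(Y_i,m_i)$. If $z$ were not constant, the strong maximum principle and Hopf's lemma for H\"older coefficients \cite{FG} would give $\g z(Y_i,m_i)\ne0$. So $z$ is constant, and $\bu=\tilde\bu$ in $\cD$. By \eqref{hod} and \eqref{bc}, $w\equiv0$, and the two solutions coincide.
\end{proof}

\section{Asymptotic behavior of impinging outgoing jet}\label{sec-as}

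Let $W_0(t)=Q(t)^2\one_{\{m_2<t<m_1\}}$. We first classify the possible limits downstream. The perturbation argument is that of Savin and Valdinoci \cite{SV}.

\begin{lemma}\label{liou}
Let $\phi:\R^2\to[m_2,m_1]$ be a local minimizer of $J_0=\int(|\g\phi|^2+W_0(\phi))$ with $\phi(0)=0$. Then $\phi(\xi)=\Psi(e\cdot\xi)$ for a unit vector $e$.
\end{lemma}

\begin{proof}
By the H\"older estimate and Proposition \ref{reg}(1), $\phi$ is globally Lipschitz. Fix $b\in\R^2$. Let $\zeta$ be the logarithmic cut-off function equal to $1$ in $B_{\sqrt N}$ and to $0$ outside $B_N$. For large $N$ put $\phi_\pm=\phi\circ(\mathrm{id}\pm\zeta b)^{-1}$. The terms of first order cancel in the sum of the energies on $B_N$, and so
\[
J_0(\phi_+)+J_0(\phi_-)-2J_0(\phi)\le C\int|\g\zeta|^2\le C/\log N.
\]
Both $\phi_-$ and $\min\{\phi,\phi_+\}$ have energy at least $J_0(\phi)$. It follows that $J_0(\max\{\phi,\phi_+\})\le J_0(\phi)+C/\log N$. Hence $\max\{\phi,\phi(\cdot-b)\}$ is a local minimizer: a compactly supported improvement of it would produce, for large $N$, a competitor better than $\phi$.

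This maximum is therefore smooth where its value is not $m_2$, $0$ or $m_1$. As $b$ is arbitrary, $\g\phi$ is constant on every level set $\{\phi=t\}$ with $t\notin\{m_2,0,m_1\}$. Thus $D^2\phi\,\g^\perp\phi=0$ there. Since $\Delta\phi=0$, the function $\phi$ is affine on each component of $\{\phi\ne m_2,0,m_1\}$. These components are disjoint strips, and so they are parallel. Hence $\phi$ depends on one variable only. The argument leading to \eqref{1d} shows that $\phi$ is $m_1$, $m_2$, or a translate of $\Psi(e\cdot\xi)$. As $\phi(0)=0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm4} and \ref{thm1}{\rm(1)}]
Let $\psi$ be the function of Section \ref{sec-ex}. Take points $Z_n\in\Gamma$ with heights $r=l_n\to\infty$, and put $\psi_n(\xi)=\psi(Z_n+\xi/l_n)$. On any fixed disc and for large $n$, $\psi_n$ is a local minimizer of
\[
\int\big(\varrho_n^{-1}|\g\phi|^2+\varrho_nW_0(\phi)\big)d\xi,\qquad\varrho_n=1+\xi_2/l_n^2.
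\]
The proof of Lemma \ref{basic} applies without change to these weights. By Lemma \ref{liou}, a subsequence converges to $\Psi(e\cdot\xi)$. Since $\psi_x\le0$, we have $e=(-\sin\theta,\cos\theta)$ with $\theta\in[0,\pi]$.

In the limit $p=0$, and $\bu=Q\,(\cos\theta,\sin\theta)$ in the fluid. So the rescaled differentials of $\chi$ converge in $L^1_{loc}$ to $\cos\theta\,Q(\Psi)\,d\Psi$. By non-degeneracy, fixed discs on the two sides of the limit jet correspond to subsets of $E_1$ and $E_2$ for large $n$. Therefore
\[
\Pi=\Pi_0\cos\theta.
\]
Thus $\theta$ does not depend on the sequence, and $0<\theta<\pi$ by \eqref{Pi}.

By Proposition \ref{reg}(3), the three rescaled free boundaries converge in $C^1$ to the lines $e\cdot\xi=d_1$, $0$, $-d_2$, and the velocities converge uniformly in each phase. (If $\Ld=0$, interior estimates are used near $\Gamma$.) This gives the limits of the slopes and of the velocity, and
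\[
r(g-g_1)\to d_1/\sin\theta,\qquad r(g_2-g)\to d_2/\sin\theta.
\]
In particular $g_2-g_1\to0$, which completes the proof of Theorem \ref{thm1}(1). The upstream limits follow from $\sigma_i=\hat\sigma_i$ and interior estimates.
\end{proof}

\section{Appendix}

\begin{lemma}\label{strong}
Let $D\subset H$ be open. Let $\phi_n\in C^0(D)\cap H^1_{loc}(D)$ be non-negative and $\cL$-harmonic in $\{\phi_n>0\}$. Then $\cL\phi_n\ge0$. If $\phi_n\to\phi$ locally uniformly, then $\phi_n\to\phi$ in $H^1_{loc}(D)$.
\end{lemma}

\begin{proof}
Let $0\le\zeta\in C_c^\infty(D)$. Test the equation with $\zeta\min\{1,(\phi_n-\delta)^+/\delta\}$ and with $\zeta(\phi_n-\delta)^+$, and let $\delta\to0$. We obtain $\cL\phi_n\ge0$ and
\[
\int\zeta r^{-1}|\g\phi_n|^2=\frac12\int\phi_n^2\,\cL\zeta.
\]
So $\phi_n\to\phi$ weakly in $H^1_{loc}$. The limit satisfies the same hypotheses, and hence the same identity. Thus the weighted norms converge.
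\end{proof}

In the text this lemma is applied locally to $m_1-\psi$, $\psi-m_2$ and $\psi^\pm$. Finally we state the known interior regularity theory in the form in which it was used.

\begin{prop}\label{reg}
Let $\kappa>0$, and let $\varrho$ be a smooth positive function on a disc $B\subset\R^2$. Let $\phi$ be a bounded local minimizer of $\int(\varrho^{-1}|\g\phi|^2+\kappa^2\varrho\one_{\{\phi>0\}})$, and let $\Sigma=B\cap\p\{\phi>0\}$. The case $\phi\ge0$ is included.

{\rm(1)} $\phi$ is locally Lipschitz, and $\sup_{B_\e(Z)}\phi\ge c\e$ for $Z\in\overline{\{\phi>0\}}$ and small $\e$. On compact subsets the constants depend only on bounds for $\phi$, $\log\kappa$ and the $C^1$ norm of $\log\varrho$.

{\rm(2)} $\Sigma$ is locally a smooth curve with $\{\phi>0\}$ on one side. The function $\phi$ is smooth up to $\Sigma$ from each side, and $|\g\phi^+|^2-|\g\phi^-|^2=\kappa^2\varrho^2$ on $\Sigma$.

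{\rm(3)} Suppose that $\varrho_n\to1$ smoothly and that minimizers $\phi_n$ converge uniformly to $\alpha(e\cdot\xi)^+-\beta(e\cdot\xi)^-$, where $\alpha>0$ and $\beta\ge0$. Then $\Sigma_n$ converges locally in $C^1$ to $\{e\cdot\xi=0\}$, and $\g\phi_n$ converges locally uniformly to $\alpha e$ and $\beta e$ on the respective sides of $\Sigma_n$.
\end{prop}

For $\varrho\equiv1$, the estimates in (1) and the absence of singular points in the plane are due to Alt and Caffarelli \cite{AC} and to Alt, Caffarelli and Friedman \cite{ACF3}. The Lipschitz bound for variable coefficients is contained in \cite{DEST}, and the comparison proof of non-degeneracy does not depend on the weight. Blow-up limits are minimizers with constant weight, so $\Sigma$ is flat at small scales. The theorem of De Silva, Ferrari and Salsa \cite[Theorem 1.3]{DFS} then gives uniform $C^{1,\gamma}$ estimates, which yield (3). Higher regularity follows by the partial hodograph method of \cite{KN,KNS}.

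\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, \emph{J. Reine Angew. Math.} 325 (1981), 105--144.

\bibitem{ACF1} H. W. Alt, L. A. Caffarelli and A. Friedman, Asymmetric jet flows, \emph{Comm. Pure Appl. Math.} 35 (1982), 29--68.

\bibitem{ACF2} H. W. Alt, L. A. Caffarelli and A. Friedman, Axially symmetric jet flows, \emph{Arch. Rational Mech. Anal.} 81 (1983), 97--149.

\bibitem{ACF3} H. W. Alt, L. A. Caffarelli and A. Friedman, Variational problems with two phases and their free boundaries, \emph{Trans. Amer. Math. Soc.} 282 (1984), 431--461.

\bibitem{ACF4} H. W. Alt, L. A. Caffarelli and A. Friedman, Jets with two fluids I, II, \emph{Indiana Univ. Math. J.} 33 (1984), 213--247 and 367--391.

\bibitem{BZ} G. Birkhoff and E. H. Zarantonello, \emph{Jets, Wakes, and Cavities}, Academic Press, New York, 1957.

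\bibitem{CDW} J. Cheng, L. Du and Y. Wang, The uniqueness of the asymmetric jet flow, \emph{J. Differential Equations} 269 (2020).

\bibitem{CG} J. Cheng and Z. Gu, Complete uniqueness for two-dimensional asymmetric incompressible jet flows, arXiv:2611.09070.

\bibitem{DEST} G. David, M. Engelstein, M. Smit Vega Garcia and T. Toro, Regularity for almost-minimizers of variable coefficient Bernoulli-type functionals, \emph{Math. Z.} 299 (2021); arXiv:1909.05043.

\bibitem{DFS} D. De Silva, F. Ferrari and S. Salsa, Two-phase problems with distributed sources: regularity of the free boundary, \emph{Anal. PDE} 7 (2014), 267--310.

\bibitem{DW} L. Du and Y. Wang, Steady collision of two jets issuing from two axially symmetric channels, arXiv:2101.06370.

\bibitem{FG} R. Finn and D. Gilbarg, Asymptotic behavior and uniqueness of plane subsonic flows, \emph{Comm. Pure Appl. Math.} 10 (1957), 23--63.

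\bibitem{F} A. Friedman, \emph{Mathematics in Industrial Problems, Part 2}, IMA Vol. Math. Appl. 24, Springer, New York, 1989.

\bibitem{JS} H. Jenkins and J. Serrin, Variational problems of minimal surface type II, \emph{Arch. Rational Mech. Anal.} 21 (1966), 321--342.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, Regularity in free boundary problems, \emph{Ann. Scuola Norm. Sup. Pisa} (4) 4 (1977), 373--391.

\bibitem{KNS} D. Kinderlehrer, L. Nirenberg and J. Spruck, Regularity in elliptic free boundary problems I, \emph{J. Analyse Math.} 34 (1978), 86--119.

\bibitem{SV} O. Savin and E. Valdinoci, Some monotonicity results for minimizers in the calculus of variations, \emph{J. Funct. Anal.} 264 (2013), 2469--2496.

\bibitem{WX} Y. Wang and W. Xiang, Two-phase fluids in collision of incompressible inviscid fluids effluxing from two nozzles, \emph{J. Differential Equations} 267 (2019).

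\end{thebibliography}
\end{document}
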